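\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{An elementary approach to local digital algorithms\\ for Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three main theorems of H\"orrmann and Svane on
estimating specific intrinsic volumes of Boolean models from configuration
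counts. For the non-existence of asymptotically unbiased estimators, we choose
grains that cannot distinguish a small configuration from its convex hull. The
argument covers every specific intrinsic volume of order $1\le q\le d-1$. For
the existence of such estimators in 3D, including one for the Euler
characteristic when the grains are balls, we interpolate symmetric cubic
polynomials at seven boxes contained in the unit cube. The weights are obtained
in closed form.
\end{abstract}

\section{Introduction}

A binary image of a set $Z\subseteq\R^d$ records which points of a lattice
$a\La$ belong to $Z$. A local algorithm assigns a weight to each of the
black-and-white patterns that an $n\times\dots\times n$ block of lattice points
can show, and averages these weights over the image. When $Z$ is a stationary
Boolean model, one would like to choose the weights so that the mean of the
result tends to a specific intrinsic volume $\Vb_q(Z)$ as the grid width $a$
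tends to zero. The cases $q=d-1$, $d-2$ and $0$ correspond to surface area,
integrated mean curvature and Euler characteristic.

Ohser, Nagel and Schladitz \cite{ONS} computed the asymptotic bias of standard
3D algorithms on isotropic Boolean models, and Svane \cite{Sv2D} found optimal
weights in the plane. H\"orrmann and Svane \cite{HS} then proved one negative
and two positive theorems. We give new proofs of all three, in slightly
stronger forms. Here is the negative one.

\begin{thmA}
Let $1\le q\le d-1$. For no lattice and no $n$ is there a local algorithm for
$\Vb_q$, based on $n\times\dots\times n$ configurations, that is asymptotically
unbiased for all stationary Boolean models satisfying
Condition~\ref{cond}. Every such algorithm fails already for a model with a
deterministic grain.
\end{thmA}

The cases $q=d-1$, $d\ge2$, and $q=d-2$, $d\ge3$, form the first main result of
\cite{HS}. The proof there combines volume estimates of Kampf \cite{KaPar}, a
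second order formula for hit-or-miss transforms in terms of the second
fundamental form \cite{SvCurv}, and the counterexamples of \cite{SvMulti}. We
need none of these. Adding a small, suitably chosen Minkowski summand to the
grain makes all the relevant volumes exactly polynomial in $a$. An
asymptotically unbiased algorithm would then force the Euclidean norm on a
plane to be piecewise affine.

The positive results concern the lattice $\Z^3$. Both use the weights
$w^{(q)}$ defined in \eqref{weights} below, which do not depend on the model.

\begin{thmB}
For every stationary, isotropic Boolean model in $\R^3$ satisfying
Condition~\ref{cond}, the $2\times2\times2$ algorithms with weights $w^{(2)}$
and $w^{(1)}$ are asymptotically unbiased for $\Vb_2$ and $\Vb_1$. The bias for
$\Vb_q$ is $O(a^q)$.
\end{thmB}

\begin{thmC}
For every stationary Boolean model in $\R^3$ whose grains are balls of random
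radius $r>0$, the $2\times2\times2$ algorithm with weights $w^{(0)}$ is
asymptotically unbiased for the specific Euler characteristic $\Vb_0$. If
$Er^{-1}<\infty$, the weights $w^{(q)}$ give a bias $O(a^{q+1})$ for
$q=0,1,2$.
\end{thmC}

In \cite{HS} the radius is bounded away from zero. The weights are found there
by applying the intrinsic power volumes of Kampf and Kiderlen \cite{KK} to the
22 classes of configurations and solving the resulting linear system
numerically. We keep the strategy of \cite{ONS,Sv2D,HS}, which is to compare an
expansion of void probabilities with the Miles formulas, but we apply it only
to vertex sets of rectangular boxes. For a box, the expansion is a symmetric
cubic polynomial in the side lengths. Such polynomials form a space of
dimension seven, and the unit cube contains seven shapes of boxes on which they
can be interpolated. Our weights differ from those tabulated in \cite{HS} and
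achieve the same orders of bias.

Section~\ref{prelim} lists the textbook facts on which we rely.
Section~\ref{void} compares finite sets with their convex hulls. Local
algorithms are defined in Section~\ref{digital}, where Theorem~A is proved.
Theorems~B and~C are proved in Sections~\ref{iso} and~\ref{balls}, and the
appendix gives the weights explicitly.

\section{Preliminaries}\label{prelim}

A convex body is a non-empty compact convex set. We write $\oplus$ for
Minkowski addition, $B^d$ for the unit ball, $\check S=-S$, and $V_q$ for the
intrinsic volumes. The $V_q$ are monotone and continuous on convex bodies, and
for convex bodies $K,H$ the volume $V_d(K\oplus aH)$ is a polynomial of degree
at most $d$ in $a\ge0$; see \cite{Sch}. If $R$ is a polytope, summing the
prisms over its facets gives
\begin{equation}\label{prism}
V_d(R\oplus[0,u])=V_d(R)+\sum_\nu \langle u,\nu\rangle^+\,V_{d-1}(F(R,\nu)).
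\end{equation}
Here $\nu$ runs over the finitely many unit vectors for which the support set
$F(R,\nu)$ has dimension $d-1$.

Throughout, $Z$ is a stationary Boolean model in $\R^d$ with intensity
$\gamma>0$, whose typical grain $K$ is a random convex body with
$EV_d(K\oplus B^d)<\infty$. By the Steiner formula, all $EV_j(K)$ and
$EV_j(K\oplus B^d)$ are then finite. The model is isotropic if the law of $K$
is rotation invariant. Its specific intrinsic volumes are
$\Vb_q(Z)=\lim_{s\to\infty}EV_q(Z\cap sA)/V_d(sA)$, where $A$ is a convex body
with interior points.

We use three standard formulas from \cite[Section~9.1]{SW}. First, for
non-empty compact $S$,
\begin{equation}\label{cap}
P(Z\cap S=\emptyset)=\exp\bigl(-\gamma EV_d(K\oplus\check S)\bigr).
\end{equation}
Second, by \cite[Theorem~9.1.5]{SW}, for $q<d$,
\begin{equation}\label{dens}
\Vb_q(Z)=e^{-\gamma EV_d(K)}\bigl(\gamma EV_q(K)+\gamma^2h(\gamma)\bigr),
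\end{equation}
where $h$ is a polynomial depending only on $q$ and the law of $K$. Third, put
$\mu_j=\gamma EV_j(K)$. For isotropic models in $\R^3$, the Miles formulas
state that
\begin{equation}\label{miles}
\begin{aligned}
\Vb_2(Z)&=e^{-\mu_3}\mu_2,\qquad
\Vb_1(Z)=e^{-\mu_3}\bigl(\mu_1-\tfrac{\pi}{8}\mu_2^2\bigr),\\
\Vb_0(Z)&=e^{-\mu_3}\bigl(\mu_0-\tfrac12\mu_1\mu_2+\tfrac{\pi}{48}\mu_2^3\bigr).
\end{aligned}
\end{equation}

A convex body is $\eps$-regular if each of its boundary points lies in a ball
of radius $\eps$ contained in the body. Equivalently, it has the form
$M\oplus\eps B^d$ with a convex body $M$ \cite[Theorem~3.2.2]{Sch}.

\begin{cond}\label{cond}
For some $\eps>0$, the typical grain is almost surely $\eps$-regular.
\end{cond}

In \cite{HS} the diameter of $K$ is also required to have a finite $d$th
moment. Our counterexamples have this property, and our positive results do not
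need it.

\section{Void probabilities and convex hulls}\label{void}

To evaluate \eqref{cap} for a small finite set, one wants to replace the set by
its convex hull. For some grains this causes no error at all. The reason is the
following weak form of a result of Schneider \cite{Sch75}, which is related to
the Shapley--Folkman lemma; see \cite{FMMZ}.

\begin{lem}\label{absorb}
Let $S\subseteq\R^d$ be finite and non-empty, and let $H=\conv S$. Then
$\delta H\oplus aS=\delta H\oplus aH$ whenever $0<a\le\delta/|S|$.
\end{lem}

\begin{proof}
A point of the right side has the form $\sum_{s\in S}t_ss$ with $t_s\ge0$ and
$\sum t_s=\delta+a$. Some $t_s$ is at least $a$, and subtracting the
corresponding $as$ leaves a point of $\delta H$. The other inclusion is clear.
\end{proof}

For arbitrary regular grains we shall only need boxes in $\R^3$. For
$x\in[0,\infty)^3$ let
\[
S(x)=\{0,x_1\}\times\{0,x_2\}\times\{0,x_3\}.
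\]
Estimates of the next kind are known for general sets \cite{KaPar}; see also
\cite{Sv2D} for the plane. For boxes they reduce to a statement about chords.

\begin{lem}\label{gap}
If $K\subseteq\R^3$ is an $\eps$-regular convex body and
$|x|\le\min\{\eps,1\}$, then
\[
0\le V_3(K\oplus\conv S(x))-V_3(K\oplus S(x))
\le 2\eps^{-2}V_2(K\oplus B^3)\,|x|^3 .
\]
\end{lem}

\begin{proof}
We begin with one segment. Let $L$ be a convex body, $v$ a unit vector, $L'$
the projection of $L$ onto $v^\perp$, and $\ell(y)$ the length of the chord of
$L$ over $y\in L'$. By Fubini's theorem,
\begin{equation}\label{chord}
V_3(L\oplus[0,tv])-V_3(L\oplus\{0,tv\})=\int_{L'}(t-\ell(y))^+\,dy .
\end{equation}
Suppose that $L=M\oplus\eps B^3$, where we may take $0\in M$, and that
$t\le\eps$. Put $\rho=(1-t^2/(4\eps^2))^{1/2}$. If $y\in\rho L'$, the line
$y+\R v$ passes within distance $\rho\eps$ of a point of $\rho M\subseteq M$.
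The ball of radius $\eps$ about that point lies in $L$, so
$\ell(y)\ge2\eps\sqrt{1-\rho^2}=t$. Since $\rho L'\subseteq L'$, the integral
in \eqref{chord} is at most
\[
t(1-\rho^2)V_2(L')\le \frac{t^3V_2(L)}{4\eps^2}.
\]

Now we add the three edges one at a time. With $b_1,b_2,b_3$ the standard
basis, put $K_0=U_0=K$ and
\[
K_i=K_{i-1}\oplus[0,x_ib_i],\qquad U_i=U_{i-1}\oplus\{0,x_ib_i\}.
\]
Each $K_i$ is $\eps$-regular and satisfies
$U_i\subseteq K_i\subseteq K\oplus B^3$. A point of $K_i\setminus U_i$ lies
either in $K_i\setminus(K_{i-1}\oplus\{0,x_ib_i\})$ or in one of two translates
of $K_{i-1}\setminus U_{i-1}$. Hence
\[
V_3(K_i\setminus U_i)\le\frac{|x|^3V_2(K\oplus B^3)}{4\eps^2}
+2V_3(K_{i-1}\setminus U_{i-1}).
\]
The claim follows because $(1+2+4)/4\le2$.
\end{proof}

\section{Consequences for digital images}\label{digital}

\subsection{Local algorithms and their means}

Let $\La$ be the lattice with basis $v_1,\dots,v_d$, and let
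$C=\{\sum k_iv_i: k_i\in\{0,\dots,n-1\}\}$. We describe the configuration at
$z\in a\La$ by its set of white points, $W_z=\{y\in C: z+ay\notin Z\}$. A local
algorithm for $\Vb_q$ is given by real weights $w(W)$, $W\subseteq C$, and
returns
\[
\hat V_q=\frac{a^{q-d}}{N}\sum_z w(W_z).
\]
The sum is over the $N$ points $z\in a\La$ for which $z+aC$ lies in a fixed
window $A$. This is the definition used in \cite{HS}. The algorithm is
asymptotically unbiased for $Z$ if $E\hat V_q\to\Vb_q(Z)$ as $a\to0$.

By M\"obius inversion, there are unique numbers $c_S$ such that
$w(W)=\sum_{S\subseteq W}c_S$ for all $W\subseteq C$. Choosing weights is
therefore the same as choosing the $c_S$, and by stationarity
\begin{equation}\label{mean}
E\hat V_q=a^{q-d}\sum_{S\subseteq C}c_S\,P(Z\cap aS=\emptyset).
\end{equation}

\subsection{Non-existence of unbiased algorithms}

The obstruction is that a lattice block sees only finitely many directions.
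This idea underlies the earlier negative results
\cite{ZK,KaLim,SvMulti}, the last two of which also use prisms as test sets. We
need it in the following form.

\begin{lem}\label{norm}
Let $1\le q\le d-1$. There are no polytopes $R_1,\dots,R_m$ and numbers
$\alpha_1,\dots,\alpha_m$ such that
$V_q(L)=\sum_i\alpha_iV_d(L\oplus R_i)$ for all convex bodies $L$.
\end{lem}

\begin{proof}
Let $M$ be a unit cube of dimension $q-1$, which is a point if $q=1$. As
$q\le d-1$, there is a two-dimensional linear subspace $U$ orthogonal to $M$.
For $u\in U$ take $L=M\oplus[0,u]$, so that $V_q(L)=|u|$. By \eqref{prism},
applied to the polytopes $M\oplus R_i$, the function
$u\mapsto\sum_i\alpha_iV_d(L\oplus R_i)$ is affine on each of the sectors into
which finitely many lines divide $U$. But $|u|$ is not affine on any non-empty
open subset of $U$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that an algorithm is asymptotically unbiased for every deterministic
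regular grain and every intensity. Below, $S$ runs over the non-empty subsets
of $C$. Put $H_S=\conv\check S$. Given a convex body $L$ and $\delta>0$, we
take the grain
\[
K=L\oplus\delta B^d\oplus\bigoplus_S\delta H_S ,
\]
which is $\delta$-regular. For $a\le\delta/|C|$, Lemma~\ref{absorb} gives
$K\oplus a\check S=K\oplus aH_S$ for every $S$. By \eqref{cap} and
\eqref{mean},
\[
E\hat V_q=a^{q-d}G(a),\qquad G(a)=c_\emptyset+\sum_Sc_Se^{-\gamma f_S(a)},
\]
where $f_S(a)=V_d(K\oplus aH_S)$ is a polynomial with $f_S(0)=V_d(K)$.

Write $[f]$ for the coefficient of $a^{d-q}$ in a power series $f$. Since $G$
is entire and $a^{q-d}G(a)\to\Vb_q(Z)$, we have
\[
\Vb_q(Z)=[G]=e^{-\gamma V_d(K)}\sum_Sc_S\sum_{k=1}^{d-q}
\frac{(-\gamma)^k}{k!}\bigl[(f_S-f_S(0))^k\bigr].
\]
This holds for all $\gamma>0$. Comparing the terms linear in $\gamma$ with
those in \eqref{dens}, we get $V_q(K)=-\sum_Sc_S[f_S]$.

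By Lagrange interpolation, there are numbers $\beta_0,\dots,\beta_d$ such that
$[f]=\sum_{i=0}^d\beta_if(i)$ for all polynomials $f$ of degree at most $d$.
Thus
\begin{equation}\label{identity}
V_q(K)=-\sum_S\sum_{i=0}^dc_S\beta_i\,V_d(K\oplus iH_S).
\end{equation}
Letting $\delta\to0$ gives the same identity with $L$ in place of $K$. Since
$L$ was arbitrary, this contradicts Lemma~\ref{norm}.
\end{proof}

\begin{rem}
The proof also works in the design based setting, where a fixed body $K$ is
observed on a uniformly translated lattice. If $w(C)=0$, the estimator
$a^q\sum_zw(W_z)$ has mean
$-a^{q-d}(\det\La)^{-1}\sum_{S\ne\emptyset}c_SV_d(K\oplus a\check S)$, so
asymptotic unbiasedness again yields \eqref{identity}, up to a constant factor.
Hence, for $1\le q\le d-1$, no such estimator is asymptotically unbiased for
$V_q$ on all regular convex bodies. The range $0<q<d-2$ was left open in
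\cite[Section~1.2]{SvMulti}.
\end{rem}

\section{Estimators for isotropic Boolean models}\label{iso}

From now on, $d=3$, $C=\{0,1\}^3$, and $Z$ is isotropic.

\subsection{Interpolation at seven boxes}

Let $\Sc_0,\dots,\Sc_6$ be the families of vertex sets of the following parts
of the unit cube: the vertices, the edges, the face diagonals, the space
diagonals, the faces, the rectangles spanned by two opposite edges, and the
cube itself. Each member of $\Sc_j$ is the image of $S(x^j)$ under a proper
rigid motion, where
\begin{gather*}
x^j=(\sqrt j,0,0)\quad(j=0,1,2,3),\\
x^4=(1,1,0),\qquad x^5=(\sqrt2,1,0),\qquad x^6=(1,1,1).
\end{gather*}

Let $\Pi$ be the space of symmetric polynomials in $x_1,x_2,x_3$ of degree at
most three. In terms of the elementary symmetric polynomials $e_1,e_2,e_3$, it
has the basis $1,e_1,e_1^2,e_1^3,e_2,e_1e_2,e_3$.

\begin{lem}\label{interp}
Every linear functional on $\Pi$ has the form
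$f\mapsto\sum_{j=0}^6c_jf(x^j)$ for unique numbers $c_0,\dots,c_6$.
\end{lem}

\begin{proof}
As $\dim\Pi=7$, it suffices to show that an $f\in\Pi$ vanishing at all the
$x^j$ is zero. Write $f=\varphi(e_1)+(\alpha+\beta e_1)e_2+\theta e_3$ with
$\deg\varphi\le3$. At $x^0,\dots,x^3$ we have $e_2=e_3=0$, and $e_1$ takes four
different values. So $\varphi=0$. At $x^4$ and $x^5$ we have $e_3=0$ and
$e_2\ne0$, and $e_1$ takes two different values. So $\alpha=\beta=0$. Finally,
$\theta=f(x^6)=0$.
\end{proof}

Anticipating the case of balls, we introduce
\begin{equation}\label{g}
g=e_3-\tfrac{\pi}{12}(x_1^3+x_2^3+x_3^3)
=\bigl(1-\tfrac\pi4\bigr)e_3+\tfrac\pi4e_1e_2-\tfrac\pi{12}e_1^3 .
\end{equation}
Since $\pi\neq4$, we may replace $e_3$ by $g$ in the basis of $\Pi$. Define
three linear functionals by their values on this basis:
\[
\begin{array}{c|ccccccc}
 &1&e_1&e_1^2&e_2&e_1^3&e_1e_2&g\\ \hline
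\Lambda_2&0&-2&0&0&0&0&0\\
\Lambda_1&0&0&-\pi&-2&0&0&0\\
\Lambda_0&0&0&0&0&-\pi&-2&-1
\end{array}
\]
These rows encode the Miles formulas, as do the vectors $b_q$ in
\cite[Section~6]{HS}. Let $c_j^{(q)}$ be the coefficients of $\Lambda_q$ in
Lemma~\ref{interp}. Our weights are
\begin{equation}\label{weights}
w^{(q)}(W)=\sum_{j=0}^6c_j^{(q)}\,
\frac{|\{S\in\Sc_j:S\subseteq W\}|}{|\Sc_j|},\qquad W\subseteq C .
\end{equation}

\subsection{The bias}

Let $\Phi_a\in\Pi$ be the third order Taylor polynomial in $a$ of
\[
\exp\bigl(-\mu_3-\tfrac12a\mu_2e_1-\tfrac12a^2\mu_1e_2-a^3\mu_0g\bigr),
\]
that is,
\begin{align*}
\Phi_a=e^{-\mu_3}\Bigl(1&-\tfrac12a\mu_2e_1
+a^2\bigl(\tfrac18\mu_2^2e_1^2-\tfrac12\mu_1e_2\bigr)\\
&-a^3\bigl(\tfrac1{48}\mu_2^3e_1^3-\tfrac14\mu_1\mu_2e_1e_2+\mu_0g\bigr)\Bigr).
\end{align*}
Comparison with \eqref{miles} shows that $\Lambda_q(\Phi_a)=a^{3-q}\,\Vb_q(Z)$
for $q=0,1,2$.

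Put $p(x)=P(Z\cap S(x)=\emptyset)$. By isotropy,
$P(Z\cap aS=\emptyset)=p(ax^j)$ for all $S\in\Sc_j$. So by \eqref{mean}, the
algorithm with weights \eqref{weights} has the bias
\begin{equation}\label{bias}
E\hat V_q-\Vb_q(Z)=a^{q-3}\sum_{j=0}^6c_j^{(q)}\bigl(p(ax^j)-\Phi_a(x^j)\bigr).
\end{equation}
It remains to estimate $p(ax)-\Phi_a(x)$ for fixed $x$. Note that
$p(x)=\exp(-\gamma EV_3(K\oplus S(x)))$, because $-S(x)$ is a translate of
$S(x)$.

\begin{proof}[Proof of Theorem B]
The box $\conv S(x)$ has intrinsic volumes $V_j=e_j(x)$, $j=1,2,3$. Hence the
rotational mean value formula \cite[Theorem~6.1.1]{SW} reads
\begin{equation}\label{rot}
\gamma EV_3(K\oplus\conv S(ax))
=\mu_3+\tfrac12a\mu_2e_1+\tfrac12a^2\mu_1e_2+a^3\mu_0e_3 ,
\end{equation}
with the $e_j$ evaluated at $x$. By Lemma~\ref{gap}, replacing $\conv S(ax)$ by
$S(ax)$ changes the left side by $O(a^3)$. Thus $p(ax)=\Phi_a(x)+O(a^3)$, and
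the bias \eqref{bias} is $O(a^q)$.
\end{proof}

\begin{rem}
For the surface area it is enough that the grains have interior points almost
surely. Indeed, $c_j^{(2)}=0$ for $j\ge4$ (see the appendix), so only segments
occur in \eqref{bias}. Since $\ell>0$ almost everywhere, the mean of
\eqref{chord} with $L=K$ is $o(t)$ by dominated convergence. With \eqref{rot},
this gives $p(ax^j)=\Phi_a(x^j)+o(a)$ for $j\le3$, and the bias tends to zero.
This includes the weaker hypothesis used for the surface area in
\cite[Section~5]{HS}.
\end{rem}

\section{3D Boolean models with balls as grains}\label{balls}

The Euler characteristic requires one more order in the expansion. The
following lemma gives the first terms of the Kampf--Kiderlen expansion
\cite{KK} in the case of a box, where symmetry allows a direct computation.

\begin{lem}\label{ball}
For $r>0$ and $x\in[0,\infty)^3$, with an absolute implied constant,
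\[
V_3(rB^3\oplus S(x))=\tfrac43\pi r^3+\pi r^2e_1(x)+2re_2(x)+g(x)
+O\bigl(|x|^3\min\{1,|x|/r\}\bigr).
\]
\end{lem}

\begin{proof}
If $|x|>2r$, every term is $O(|x|^3)$, so assume $|x|\le2r$. Centre the box at
the origin. For a point of the positive octant, $x/2$ is a nearest vertex. By
symmetry, the volume in question is therefore eight times the volume of
$\{z\in rB^3: z_i\ge-x_i/2,\ i=1,2,3\}$. Summing over the eight sign changes of
$z$, and using $\one_{\{t\ge-h\}}+\one_{\{-t\ge-h\}}=1+\one_{\{|t|\le h\}}$ for
$h\ge0$, we obtain
\[
V_3(rB^3\oplus S(x))=\int_{rB^3}\prod_{i=1}^3
\bigl(1+\one_{\{|z_i|\le x_i/2\}}\bigr)\,dz .
\]
Expanding the product gives the volumes of the ball, three slabs, three columns
and the box. The $i$th slab has volume
\[
\int_{-x_i/2}^{x_i/2}\pi(r^2-t^2)\,dt=\pi r^2x_i-\tfrac{\pi}{12}x_i^3 .
\]
A column has a base of area $x_ix_j$, over which its height lies between
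$2\sqrt{r^2-|x|^2/4}\ge2r-|x|^2/(2r)$ and $2r$. The box lies inside the ball
and has volume $e_3(x)$. Adding up gives the formula, with an error of at most
$e_2(x)|x|^2/(2r)\le|x|^4/(2r)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $K=rB^3$ we have $\mu_3=\frac43\pi\gamma Er^3$, $\mu_2=2\pi\gamma Er^2$,
$\mu_1=4\gamma Er$ and $\mu_0=\gamma$. Put $\eta(a)=E\min\{1,a/r\}$. For fixed
$x$, Lemma~\ref{ball} yields
\[
\gamma EV_3(K\oplus S(ax))
=\mu_3+\tfrac12a\mu_2e_1+\tfrac12a^2\mu_1e_2+a^3\mu_0g+O(a^3\eta(a)).
\]
Hence $p(ax)=\Phi_a(x)+O(a^4+a^3\eta(a))$, and the bias \eqref{bias} is
$O(a^{q+1}+a^q\eta(a))$. Since $r>0$ almost surely, $\eta(a)\to0$ by dominated
convergence. Moreover, $\eta(a)\le aEr^{-1}$. Both assertions follow.
\end{proof}

\section*{Appendix}

The proof of Lemma~\ref{interp} gives the coefficients by back substitution. We
drop the index $q$. Applying $\Lambda$ to $e_3$, $e_1e_2-2e_2$ and $e_2$, we
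find
\[
c_6=\Lambda(e_3),\qquad
c_5=\frac{\Lambda(e_1e_2)-2\Lambda(e_2)-3c_6}{2-\sqrt2},\qquad
c_4=\Lambda(e_2)-\sqrt2\,c_5-3c_6 .
\]
By \eqref{g}, $\Lambda_2(e_3)=\Lambda_1(e_3)=0$ and
$\Lambda_0(e_3)=-(12-6\pi+\pi^2)/(12-3\pi)$. For $j=0,\dots,3$,
\[
c_j=\Lambda\bigl(\lambda_j(e_1)\bigr)-c_4\lambda_j(2)
-c_5\lambda_j(1+\sqrt2)-c_6\lambda_j(3),
\]
where
\[
\lambda_j(t)=\prod_{0\le k\le3,\ k\ne j}\frac{t-\sqrt k}{\sqrt j-\sqrt k}.
\]
Table~\ref{tab} shows rounded values, which play no role in the proofs.
Computations should use the exact expressions, since rounding errors are
multiplied by $a^{q-3}$.

\begin{table}[ht]
\centering
\begin{tabular}{clrrrr}
\hline
$j$&$\Sc_j$&$|\Sc_j|$&$c_j^{(2)}$&$c_j^{(1)}$&$c_j^{(0)}$\\ \hline
0&vertices&8&$4.5689$&$-3.3754$&$0.3686$\\
1&edges&12&$-16.1562$&$7.5785$&$-0.9553$\\
2&face diagonals&12&$18.6057$&$5.7677$&$0.9520$\\
3&space diagonals&4&$-7.0184$&$-5.1424$&$-1.6372$\\
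4&faces&6&$0$&$-11.6569$&$-0.1471$\\
5&diagonal rectangles&6&$0$&$6.8284$&$2.5917$\\
6&cube&1&$0$&$0$&$-1.1727$\\ \hline
\end{tabular}
\caption{The coefficients in \eqref{weights}.}
\label{tab}
\end{table}

\end{document}
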